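\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\dy}{\partial_y}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bln}{\stackrel{BLN}{:=}}
\newcommand{\qed}{\hfill$\square$\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\title{A short derivation of the kinetic/fluid coupling and of its kinetic layer for the Perthame--Tadmor model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We give a short proof of Vasseur's theorem deriving the coupling of a BGK equation with the Burgers equation, through a Milne problem, from a hydrodynamic limit. The layer is shown to be compact by comparing the solution with its own translates in time. This rests on an elementary lemma for a linear stationary problem, which replaces the blow-up method, the Liouville lemma and the confinement estimate of the original proof. Neither the Milne problem nor the limit system has to be solved beforehand. The proof also gives more: the solution and its layer converge strongly for every fixed admissible initial value.
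\vskip0.3cm
\noindent{\bf MSC-class: 82C40, 35L65, 35B25}

\section{Introduction}

When a gas is described by a kinetic equation in one region and by a fluid equation in another, transmission conditions are needed at the interface. One way to find them is to use the kinetic equation everywhere and to let the mean free path vanish on one side. A thin layer then forms at the interface. It is governed by a stationary half-space problem, the Milne problem (see C.~Bardos, F.~Golse and Y.~Sone \cite{BGS} for the Boltzmann equation).

We study this limit for the model of B.~Perthame and E.~Tadmor \cite{PT}, which relaxes to the Burgers equation (see also \cite{LPT,P}). Fix $L>0$. The velocity $\xi$ ranges over $I=(-L,L)$, and we write $\av{h}=\int_I h\,d\xi$. A function $f$ is called \emph{admissible} if $0\le\sign(\xi)f\le1$. Its equilibrium is
\[
\M f=M(\av f,\cdot),\qquad M(u,\xi)=\mathbf 1_{\{0<\xi<u\}}-\mathbf 1_{\{u<\xi<0\}}.
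\]
Let $\alpha_\eps(x)=1$ for $x\le0$ and $\alpha_\eps(x)=1/\eps$ for $x>0$. For admissible $f^0_\eps$, consider
\begin{equation}\label{eq:eps}
\dt f_\eps+\xi\dx f_\eps=\alpha_\eps(x)(\M f_\eps-f_\eps)\quad(t>0,\ x\in\R),\qquad f_\eps|_{t=0}=f^0_\eps .
\end{equation}
The density and the rescaled layer are
\[
u_\eps=\av{f_\eps},\qquad F_\eps(t,y,\xi)=f_\eps(t,\eps y,\xi)\quad(y\ge0).
\]
A.~Vasseur \cite{V} identified the limit $\eps\to0$ as the following system for a triple $(f,u,F)$:
\begin{equation}\label{eq:fluid}
\left\{
\begin{array}{l}
\dt u+\dx(u^2/2)=0\quad(t>0,\ x>0),\qquad u|_{t=0}=u^0,\\[2mm]
\displaystyle u(t,0+)\bln\Big(2\int_0^L\xi f(t,0-,\xi)\,d\xi\Big)^{1/2},
\end{array}
\right.
\end{equation}
\begin{equation}\label{eq:kin}
\dt f+\xi\dx f=\M f-f\quad(t>0,\ x<0),\qquad f|_{t=0}=f^0,
\end{equation}
\begin{equation}\label{eq:layer}
\left\{
\begin{array}{l}
\xi\dy F=\M F-F\quad(t>0,\ y>0),\\[2mm]
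F(t,0,\xi)=f(t,0-,\xi)\quad(\xi\in I),\\[2mm]
\av{\xi F}(t,y)=u(t,0+)^2/2 .
\end{array}
\right.
\end{equation}
The second line of (\ref{eq:layer}) prescribes the inflow of the layer for $\xi>0$, and that of the kinetic domain for $\xi<0$. The notation $u\bln v$ stands for the condition of Bardos, Le~Roux and N\'ed\'elec \cite{BLN}: $(u^2-k^2)\,\sign(u-v)\le0$ for all $k$ between $u$ and $v$. For $v\ge0$ it reads
\begin{equation}\label{eq:bln}
u=v\quad\mbox{or}\quad u\le-v .
\end{equation}

Convergence is proved in \cite{V} for two classes of initial values. That proof first constructs and classifies the solutions of the Milne problem, using a method of F.~Golse \cite{G}. It then solves the limit system by Schauder's theorem. Finally, it passes to the limit in the layer by means of an integrable barrier, a blow-up in time and a Liouville lemma. Boundary and coupling conditions for this model had been studied earlier, without the layer, by A.~Nouri, A.~Omrane and J.-P.~Vila \cite{NOV} and by M.~Tidriri \cite{Ti}. The analogous limit for the Jin--Xin system was treated by F.~Coquel, S.~Jin, J.-G.~Liu and L.~Wang \cite{CJLW}.

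The difficulty is that the equation $\eps\dt F_\eps+\xi\dy F_\eps=\M F_\eps-F_\eps$ gives no uniform regularity in time. Our observation is that the layer inherits this regularity from the two regions around it. The function $|F_\eps(t+\tau)-F_\eps(t)|$ satisfies a linear equation with a convex constraint on its source. This structure survives both averaging in $t$ and weak limits. As $\eps,\tau\to0$ one is left with a stationary problem, and a few lines show that its only solution is zero (Lemma \ref{lem:rigid}).

Several ingredients are borrowed. Applying the $L^1$ contraction to time translates is a classical device for equations with coefficients discontinuous in $x$ (see, e.g., \cite{To}). Lemma \ref{lem:rigid} is a linear form of the uniqueness argument for the Milne problem in \cite{V}. We also keep from \cite{V} the use of averaging lemmas and strong traces outside the layer, the comparison of fluxes at the two ends of the layer, and the comparison with a standing shock for weakly convergent data. The condition (\ref{eq:bln}) is obtained from boundary entropy inequalities, in the spirit of \cite{DL,NOV}. No statement of \cite{V} is used in the proofs.

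\section{Statement of the results}

Weak convergence means weak-$*$ convergence in $L^\infty$. Convergence in $\Lloc$ means convergence in $L^1$ on every bounded subset of the domain. In a solution $(f,u,F)$ of (\ref{eq:fluid})--(\ref{eq:layer}), the functions $f$ and $F$ are admissible and $u$ is a bounded entropy solution. That is, $\dt\phi(u)+\dx H(u)\le0$ in $(0,\infty)^2$ for every convex $\phi$, where $H'(k)=k\phi'(k)$. Initial and boundary values are the traces recalled in Section \ref{sec:prelim}.

The first result is \cite[Theorem 1]{V}.

\begin{theo}\label{th:limit}
Let $f^0$ be admissible on $\R^-\times I$, and let $|u^0|\le L$ on $\R^+$. Then (\ref{eq:fluid})--(\ref{eq:layer}) has exactly one solution $(f,u,F)$. Two solutions satisfy, for $t\ge0$,
\begin{multline*}
\|f_1(t)-f_2(t)\|_{L^1(\R^-\times I)}+\|u_1(t)-u_2(t)\|_{L^1(\R^+)}\\
\le\|f_1^0-f_2^0\|_{L^1(\R^-\times I)}+\|u_1^0-u_2^0\|_{L^1(\R^+)} .
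\end{multline*}
\end{theo}

The main result is the asymptotic limit. For $0<u^+<L$, define the standing shock
\[
\psi^0(x,\xi)=\mathbf 1_{\{x<0\}}M(u^+,\xi)+\mathbf 1_{\{x>0\}}M(-u^+,\xi).
\]

\begin{theo}\label{th:main}
Let $f^0_\eps$ be admissible and converge weakly to $f^0$ on $\R\times I$. Let $f_\eps$ solve (\ref{eq:eps}), and let $(f,u,F)$ solve (\ref{eq:fluid})--(\ref{eq:layer}) with initial values $f^0|_{x<0}$ and $u^0=\av{f^0}|_{x>0}$.

\noindent(a) Assume that $f^0_\eps\to f^0$ in $\Lloc(\R^-\times I)$. Then, in $\Lloc$,
\[
f_\eps|_{x<0}\to f,\quad u_\eps|_{x>0}\to u,\quad F_\eps\to F,\quad f_\eps(\cdot,0,\cdot)\to f(\cdot,0-,\cdot).
\]
(b) Assume instead that $f^0_\eps\ge\psi^0$ for some fixed $u^+\in(0,L)$. Then $f_\eps|_{x<0}\to f$ weakly, and $u_\eps|_{x>0}\to u$ in $\Lloc$.
\end{theo}

This contains both assertions of \cite[Theorem 2]{V}. The first is given by (b). The second is the case of (a) in which $f^0_\eps=f^0$ equals $M(-u^+,\cdot)$ for $x>0$ and is supported in $\{\xi\le u^+-\eta\}$ for $x<0$. Part (a) shows that these restrictions on $f^0$ are unnecessary.

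The convergence of $F_\eps$ is local in $y$, as in \cite{V}. It does not force $F$ to match $M(u(t,0+),\cdot)$ at $y=\infty$. As noted there, this matching fails for the initial value $\psi^0$.

\section{Preliminary results}\label{sec:prelim}

The facts in this section are standard (see \cite{P}). For $|a|,|b|\le L$ and Lipschitz $\phi$, the definition of $M$ gives $\av{\phi'M(a,\cdot)}=\phi(a)-\phi(0)$ and
\begin{equation}\label{eq:M}
\av{|M(a,\cdot)-M(b,\cdot)|}=|a-b|,\qquad
\av{\xi|M(a,\cdot)-M(b,\cdot)|}=q(a,b),
\end{equation}
where $q(a,b)=|a-b|(a+b)/2$ is the Kruzhkov flux.

\begin{lemm}\label{lem:H}
Let $f=f(\xi)$ be admissible. Then $\av{\theta\,(f-\M f)}\ge0$ for every bounded nondecreasing function $\theta$ on $I$, and
\[
E(f):=\av{\xi(f-\M f)}\ge\tfrac14\av{|f-\M f|}^2 .
\]
\end{lemm}
\noindent{\bf Proof.} Let $u=\av f$. The function $f-\M f$ has integral zero and has the sign of $\xi-u$. Hence $\av{\theta(f-\M f)}=\av{|\theta-\theta(u)|\,|f-\M f|}\ge0$. Among functions $0\le h\le1$ of integral $\mu$, the least value of $\int|\xi-u|h\,d\xi$ is $\mu^2/4$, attained by the indicator of an interval centered at $u$. Take $h=|f-\M f|$.\qed

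A bounded solution of $\dt f+\xi\dx f=\alpha(\M f-f)$, with $\alpha\ge0$ bounded, is Lipschitz along almost every characteristic. It therefore has traces at fixed $t$ and at fixed $x$, and it obeys Duhamel's formula and the chain rule. For two admissible solutions, set $w=|f_1-f_2|$ and $\sigma=\sign(f_1-f_2)(\M f_1-\M f_2)$. The chain rule and (\ref{eq:M}) give
\begin{equation}\label{eq:kato}
\dt w+\xi\dx w=\alpha(\sigma-w),\qquad\av{|\sigma|}\le\av w .
\end{equation}
In particular,
\begin{equation}\label{eq:contr}
\dt\av w+\dx\av{\xi w}\le0 .
\end{equation}

Problem (\ref{eq:eps}) has a unique admissible solution, and ordered data give ordered solutions. Indeed, the Picard iteration $(\dt+\xi\dx+\alpha_\eps)f^{k+1}=\alpha_\eps\M f^k$ preserves admissibility and order. By (\ref{eq:M}) it converges in $L^1(e^{-|x|}dx\,d\xi)$, locally uniformly in $t$. Uniqueness follows from (\ref{eq:contr}).

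We quote three general theorems. All three are also used in \cite{V}, and we apply them only outside the layer.

\medskip
\noindent{\bf Velocity averaging} \cite{DLM,LPT,P}. {\it Let $f_n$ be bounded in $L^\infty((0,\infty)\times\R\times\R)$ and vanish for $|\xi|>L$. Assume that $\dt f_n+\xi\dx f_n=\partial_\xi m_n$, where $m_n$ is bounded in $L^1(K\times\R)$ for every compact $K\subset(0,\infty)\times\R$. Then $\av{f_n}$ is relatively compact in $\Lloc$.}

\medskip
\noindent{\bf Strong traces} \cite{Vtr}. {\it A bounded entropy solution $u$ of the Burgers equation in $(0,\infty)^2$ has essential limits $u(\cdot,0+)$ as $x\to0$ and $u(0+,\cdot)$ as $t\to0$, both in $\Lloc(\R^+)$.}

\medskip
\noindent{\bf Kruzhkov's inequality} \cite{K}. {\it Two such solutions satisfy $\dt|u_1-u_2|+\dx q(u_1,u_2)\le0$ in the sense of distributions in $(0,\infty)^2$.}

\section{Study of the layer}

We use the following remark twice. For fixed $\xi<0$ and Lipschitz $W\ge0$ on $[0,\infty)$,
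\begin{equation}\label{eq:gron}
\xi\dy W+W\ge0\ \mbox{ and }\ W(0)=0\quad\Longrightarrow\quad W\equiv0,
\end{equation}
because $e^{y/\xi}W$ is nonincreasing.

The next lemma gives both the uniqueness and the compactness of the layer.

\begin{lemm}\label{lem:rigid}
Let $W,S\in L^\infty(\R^+\times I)$ satisfy $W\ge0$ and
\begin{equation}\label{eq:lin}
\xi\dy W+W=S,\qquad\av{|S|}\le\av W .
\end{equation}
If $W(0,\xi)=0$ for $\xi>0$, and $\av{\xi W}(y)\ge0$ for almost every $y$, then $W=0$.
\end{lemm}
\noindent{\bf Proof.} The Lipschitz function $J=\av{\xi W}$ satisfies $J(0)\le0$, $J'=\av S-\av W\le0$ and $J\ge0$. Thus $J\equiv0$. From $J(0)=0$ we get $W(0,\xi)=0$ for $\xi<0$ too. From $J'=0$ we get $\av{|S|}\le\av S$, that is, $S\ge0$. By (\ref{eq:gron}), $W=0$ for $\xi<0$. Then $J\equiv0$ gives $W=0$ for $\xi>0$.\qed

The second lemma says that the interface is $L^1$-dissipative, in the terminology of \cite{AKR}.

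\begin{lemm}\label{lem:flux}
For $i=1,2$, let $F_i(y,\xi)$ be an admissible solution of $\xi\dy F_i=\M F_i-F_i$ on $\R^+\times I$, and let $u_i\in\R$ satisfy
\[
\av{\xi F_i}=\frac{u_i^2}2,\qquad u_i\bln v_i,\qquad\mbox{where }\ v_i=\Big(2\int_0^L\xi F_i(0,\xi)\,d\xi\Big)^{1/2}.
\]
Then $\av{\xi|F_1-F_2|}(y)\ge q(u_1,u_2)$ for every $y\ge0$.
\end{lemm}
\noindent{\bf Proof.} Since $E(F_i)=-\dy\av{\xi^2F_i}$, the nonnegative function $E(F_1)+E(F_2)$ is integrable on $\R^+$. Choose $y_n\to\infty$ along which it tends to $0$ and each $\av{F_i}(y_n)$ has a limit $k_i$. By Lemma \ref{lem:H}, $F_i(y_n,\cdot)\to M(k_i,\cdot)$ in $L^1(I)$, so $k_i^2=u_i^2$. By (\ref{eq:contr}), $\av{\xi|F_1-F_2|}$ is nonincreasing in $y$. It is therefore at least $q(k_1,k_2)$.

We claim that $k_i\ge u_i$. This is clear if $u_i\le0$. If $u_i>0$, then $u_i=v_i$ by (\ref{eq:bln}). Hence $\int_{-L}^0\xi F_i(0,\xi)\,d\xi=0$, and so $F_i(0,\xi)=0$ for $\xi<0$. Applying (\ref{eq:gron}) to $-F_i$ gives $F_i=0$ for $\xi<0$. Thus $k_i\ge0$ and $k_i=u_i$.

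Finally, $q(k_1,k_2)$ and $q(u_1,u_2)$ have the same absolute value $|u_1^2-u_2^2|/2$. If $q(u_1,u_2)>0$, then $k_1+k_2\ge u_1+u_2>0$, so $q(k_1,k_2)\ge0$. In all cases $q(k_1,k_2)\ge q(u_1,u_2)$.\qed

\section{Well-posedness of the limit problem}\label{sec:uniq}

We prove here the stability and uniqueness in Theorem \ref{th:limit}. Existence will come from the asymptotic limit, in Section \ref{sec:end}.

Consider two solutions. Let $R=\max(L,\|u_1\|_\infty,\|u_2\|_\infty)$, and for $\lambda>0$ set
\[
N^-(t)=\int_{-\infty}^0\av{|f_1-f_2|}e^{\lambda x}\,dx,\qquad
N^+(t)=\int_0^\infty|u_1-u_2|e^{-\lambda x}\,dx .
\]
By (\ref{eq:contr}), Kruzhkov's inequality and the strong traces, for almost every $t$,
\begin{align}
N^-(t)&\le N^-(0)+\lambda R\int_0^tN^-\,ds-\int_0^t\av{\xi|f_1-f_2|}(s,0-)\,ds,\label{eq:N}\\
N^+(t)&\le N^+(0)+\lambda R\int_0^tN^+\,ds+\int_0^tq(u_1,u_2)(s,0+)\,ds.\nonumber
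\end{align}
By Lemma \ref{lem:flux} at $y=0$, the two boundary terms have a nonpositive sum. Gronwall's lemma gives
\[
(N^-+N^+)(t)\le e^{\lambda Rt}(N^-+N^+)(0).
\]
This extends to every $t$, since $f_i$ and $u_i$ are weakly continuous in time. Letting $\lambda\to0$ proves the stability estimate.

If the initial values agree, then $f_1=f_2$ and $u_1=u_2$. For almost every $t$, the function $W=|F_1-F_2|(t,\cdot,\cdot)$ then vanishes at $y=0$. It satisfies (\ref{eq:lin}) by (\ref{eq:kato}), and $\av{\xi W}\ge0$ by Lemma \ref{lem:flux}. Lemma \ref{lem:rigid} gives $F_1=F_2$.\qed

\section{Asymptotic limit}

Let $f^0_\eps$ be admissible and converge weakly to $f^0$. Given $\eps_n\to0$, we write $f_n,u_n,F_n,\alpha_n$ for $f_{\eps_n},u_{\eps_n},F_{\eps_n},\alpha_{\eps_n}$, and we set $\gamma_n(t,\xi)=f_n(t,0,\xi)$. After extraction, $f_n$ and $\gamma_n$ converge weakly to admissible functions $f$ and $\gamma$. Let $u=\av f$. We first identify the limit outside the layer.

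\begin{prop}\label{prop:bulk}
We have $u_n\to u$ in $\Lloc(\R^+\times\R)$. In $x<0$, the function $f$ solves (\ref{eq:kin}), and $f(\cdot,0-,\cdot)=\gamma$. In $x>0$, we have $f_n\to M(u,\cdot)$ in $\Lloc$, the function $u$ solves (\ref{eq:fluid}) with $u^0=\av{f^0}$, and
\begin{equation}\label{eq:mass}
u(t,0+)^2/2=\av{\xi\gamma}(t).
\end{equation}
\end{prop}
\noindent{\bf Proof.} {\it (i) Compactness of the density.} The right-hand side of (\ref{eq:eps}) equals $\partial_\xi m_n$, where $m_n=\alpha_n\int_\xi^L(f_n-\M f_n)\,d\xi'$. This function vanishes at $\xi=\pm L$, and it is nonnegative by Lemma \ref{lem:H}. Moreover,
\[
\av{m_n}=\alpha_nE(f_n)=-\dt\av{\xi f_n}-\dx\av{\xi^2f_n}.
\]
Testing against a cutoff shows that $\alpha_nE(f_n)$ is bounded in $L^1$ on compact subsets of $(0,\infty)\times\R$. By velocity averaging, $u_n\to u$ in $\Lloc$. By (\ref{eq:M}), $\M f_n\to\M f$ in $\Lloc$.

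In $x<0$ we can now pass to the limit in the weak formulation, including its initial and boundary terms. This gives (\ref{eq:kin}) with trace $\gamma$. In $x>0$, the integral of $E(f_n)$ over a compact set is $O(\eps_n)$. Hence $f_n\to M(u,\cdot)$ in $\Lloc$, by Lemma \ref{lem:H}.

\smallskip
\noindent{\it (ii) The fluid problem.} Let $(\phi,H)$ be a convex entropy pair with $\phi(0)=H(0)=0$. Lemma \ref{lem:H} gives $\dt\av{\phi'f_n}+\dx\av{\xi\phi'f_n}\le0$. In the limit, for every Lipschitz $\varphi\ge0$ with compact support in $[0,\infty)^2$,
\begin{multline*}
\int_0^\infty\!\!\int_0^\infty\big(\phi(u)\dt\varphi+H(u)\dx\varphi\big)\,dx\,dt\\
+\int_0^\infty\av{\phi'f^0}\varphi(0,x)\,dx+\int_0^\infty\av{\xi\phi'\gamma}\varphi(t,0)\,dt\ge0 .
\end{multline*}
So $u$ is an entropy solution, and it has strong traces. Take $\varphi=\zeta(x)(1-t/\delta)_+$ and then $\varphi=\zeta(t)(1-x/\delta)_+$, with $0\le\zeta\in C_c^\infty(0,\infty)$. Letting $\delta\to0$ yields
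\[
\phi(u(0+,x))\le\av{\phi'f^0}(x),\qquad H(u(t,0+))\le\av{\xi\phi'\gamma}(t).
\]
The choices $\phi(k)=\pm k$ give the initial condition and (\ref{eq:mass}). Let $v=(2\int_0^L\xi\gamma\,d\xi)^{1/2}$. Since $\xi\gamma\ge0$, (\ref{eq:mass}) implies $|u(t,0+)|\ge v$. The choice $\phi(k)=k_+$ gives $u(t,0+)\le v$. Together these two inequalities are (\ref{eq:bln}).\qed

\subsection{Compactness of the layer}

\begin{prop}\label{prop:layer}
Assume in addition that $\gamma_n\to\gamma$ in $\Lloc(\R^+\times(0,L))$. Then, along a subsequence, $F_n$ converges in $\Lloc$ to an admissible solution $F$ of (\ref{eq:layer}), and $\gamma_n\to\gamma$ in $\Lloc(\R^+\times I)$.
\end{prop}
\noindent{\bf Proof.} {\it (i) Translations in time.} We claim that for every sequence $\tau_n\ge0$ tending to $0$,
\begin{equation}\label{eq:transl}
F_n(\cdot+\tau_n,\cdot,\cdot)-F_n\to0\quad\mbox{in }\Lloc .
\end{equation}
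Both $f_n(\cdot+\tau_n,\cdot,\cdot)$ and $f_n$ solve the equation in (\ref{eq:eps}). Let $w_n,\sigma_n$ be the functions associated with this pair in (\ref{eq:kato}). Since $f_n$ converges strongly in $x>0$, we have $w_n\to0$ in $\Lloc$ there. Likewise, $w_n(\cdot,0,\cdot)\to0$ in $\Lloc(\R^+\times(0,L))$ by the assumption on $\gamma_n$.

Fix $0\le\zeta\in C^\infty_c(0,\infty)$ and average in time:
\[
(W_n,S_n)(y,\xi)=\int_0^\infty\zeta(t)\,(w_n,\sigma_n)(t,\eps_ny,\xi)\,dt .
\]
These functions are uniformly bounded. By (\ref{eq:kato}),
\[
\xi\dy W_n+W_n=S_n+\eps_n\int_0^\infty\zeta'(t)\,w_n(t,\eps_ny,\xi)\,dt,\qquad\av{|S_n|}\le\av{W_n}.
\]
Let $(W,S)$ be the weak limit of a subsequence. It satisfies (\ref{eq:lin}), the inequality being preserved by weak lower semicontinuity. We check the two other hypotheses of Lemma \ref{lem:rigid}.

For $\xi>0$, the equation gives $W_n(y,\xi)\le W_n(0,\xi)+Cy/\xi$, and $W_n(0,\cdot)\to0$ in $L^1(0,L)$. Hence $0\le W\le Cy/\xi$, and $W(0,\xi)=0$ for $\xi>0$.

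Next, multiply (\ref{eq:contr}) by $\zeta(t)e^{-x}$ and integrate over $t>0$, $x>\eps_ny$. This gives
\[
e^{-\eps_ny}\av{\xi W_n}(y)\ge-\int_0^\infty\!\!\int_0^\infty(|\zeta'|+L\zeta)\,e^{-x}\av{w_n}\,dx\,dt .
\]
The right-hand side tends to $0$, so $\av{\xi W}\ge0$.

By Lemma \ref{lem:rigid}, $W=0$. Thus the whole sequence $W_n$ tends weakly to $0$. Being nonnegative, it tends to $0$ in $\Lloc$. Since $\zeta$ is arbitrary and $|F_n|\le1$, this proves (\ref{eq:transl}).

\smallskip
\noindent{\it (ii) Compactness of $\rho_n=\av{F_n}$.} Let $F_n^\delta=\delta^{-1}\int_0^\delta F_n(\cdot+\tau,\cdot,\cdot)\,d\tau$. Since (\ref{eq:transl}) holds for every sequence $\tau_n$, we have on every bounded set $B$
\begin{equation}\label{eq:moll}
\lim_{\delta\to0}\ \limsup_{n\to\infty}\|F_n^\delta-F_n\|_{L^1(B)}=0 .
\end{equation}
For fixed $\delta$ we have $|\dt F^\delta_n|\le1/\delta$, and the equation gives $|\xi\dy F_n^\delta|\le1+\eps_n/\delta$. Therefore
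\[
|\av{F_n^\delta}(t,y)-\av{F_n^\delta}(t',y')|\le\int_I\min\Big\{1,\,C_\delta\Big(|t-t'|+\frac{|y-y'|}{|\xi|}\Big)\Big\}\,d\xi ,
\]
so the sequence $\av{F_n^\delta}$ is equicontinuous. By Ascoli's theorem and (\ref{eq:moll}), $\rho_n$ is relatively compact in $\Lloc$. We extract a subsequence with $\rho_n\to\rho$.

\smallskip
\noindent{\it (iii) Passage to the limit.} Extend $\gamma_n,\gamma,\rho_n,\rho$ by $0$ to $t<0$. Set $s_*=y/\xi$ for $\xi>0$ and $s_*=\infty$ for $\xi<0$. Up to a term bounded by $e^{-t/\eps_n}$, which comes from the initial value, Duhamel's formula expresses $F_n(t,y,\xi)$ as
\[
\mathbf 1_{\{\xi>0\}}e^{-y/\xi}\gamma_n(t-\eps_ny/\xi,\xi)+\int_0^{s_*}e^{-s}M\big(\rho_n(t-\eps_ns,y-s\xi),\xi\big)\,ds .
\]
Fix $y\ge0$ and $T>0$, and consider this expression in $L^1((0,T)\times I)$. The regions $|\xi|<\eta$ and $s>1/\eta$ contribute $O(\eta)$, uniformly in $n$. Outside them, replacing $(\gamma_n,\rho_n)$ by $(\gamma,\rho)$ costs at most
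\[
\|\gamma_n-\gamma\|_{L^1((0,T)\times(0,L))}+\eta^{-1}\|\rho_n-\rho\|_{L^1((0,T)\times(0,y+L/\eta))},
\]
by the substitution $z=y-s\xi$ and (\ref{eq:M}). This tends to $0$. The shifts in time then disappear in the limit, by continuity of translations in $L^1$. So, for every $y\ge0$, $F_n(\cdot,y,\cdot)$ converges in $\Lloc$ to
\[
F(t,y,\xi)=\mathbf 1_{\{\xi>0\}}e^{-y/\xi}\gamma(t,\xi)+\int_0^{s_*}e^{-s}M\big(\rho(t,y-s\xi),\xi\big)\,ds .
\]
By dominated convergence, $F_n\to F$ in $\Lloc$. Hence $F$ is admissible and $\av F=\rho$, and the formula gives $\xi\dy F=\M F-F$. The case $y=0$ shows that $\gamma_n$ converges strongly on $\R^+\times I$ and that $F(\cdot,0,\cdot)=\gamma$. Finally, $\dy\av{\xi F}=0$, so (\ref{eq:mass}) gives the last line of (\ref{eq:layer}).\qed

\subsection{End of the proofs}\label{sec:end}

\noindent{\bf Existence in Theorem \ref{th:limit}, and proof of Theorem \ref{th:main}(a).} Assume that $f^0_\eps\to f^0$ in $\Lloc(\R^-\times I)$, and take a subsequence as above. In $x<0$ we have $(\dt+\xi\dx)|f_n-f|\le|\M f_n-\M f|$. Integrating against $e^{x-Lt}$ gives, for almost every $\xi$,
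\begin{multline}\label{eq:left}
\int_{-\infty}^0|f_n-f|(T)\,e^{x-LT}\,dx+\xi\int_0^T|\gamma_n-\gamma|\,e^{-Lt}\,dt\\
\le\int_{-\infty}^0|f^0_{\eps_n}-f^0|\,e^x\,dx+\int_0^T\!\!\int_{-\infty}^0|\M f_n-\M f|\,e^x\,dx\,dt .
\end{multline}
The right-hand side tends to $0$ in $L^1(I)$. Integrating over $\xi>0$ and using $|\gamma_n-\gamma|\le1$, we obtain the hypothesis of Proposition \ref{prop:layer}. Along a further subsequence, $F_n\to F$ and $\gamma_n\to\gamma$ strongly, for both signs of $\xi$. Integrating (\ref{eq:left}) over all of $I$ now gives $f_n\to f$ in $\Lloc$ for $x<0$. By Propositions \ref{prop:bulk} and \ref{prop:layer}, the triple $(f|_{x<0},u|_{x>0},F)$ solves (\ref{eq:fluid})--(\ref{eq:layer}).

Given $(f^0,u^0)$ as in Theorem \ref{th:limit}, apply this to the fixed initial value equal to $f^0$ for $x<0$ and to $M(u^0,\cdot)$ for $x>0$. This proves existence. By the uniqueness shown in Section \ref{sec:uniq}, the limit does not depend on the subsequence, which proves Theorem \ref{th:main}(a).\qed

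\noindent{\bf Proof of Theorem \ref{th:main}(b).} Let $\psi_\eps$ solve (\ref{eq:eps}) with initial value $\psi^0$. In view of (\ref{eq:bln}), the corresponding limit problem is solved by the constant triple
\[
\big(M(u^+,\cdot),\ -u^+,\ M(u^+,\cdot)\big).
\]
By (a), $\psi_\eps(\cdot,0,\cdot)\to0$ in $\Lloc(\R^+\times(-L,0))$. By comparison and admissibility,
\[
\psi_\eps(t,0,\xi)\le f_\eps(t,0,\xi)\le0\qquad(\xi<0),
\]
so the trace of $f_\eps$ tends to $0$ for $\xi<0$. Since $f^0\ge\psi^0$, the same is true of the solution of (\ref{eq:eps}) with the fixed initial value $f^0$. Applying (a) to the latter, we see that the triple $(f,u,F)$ of the theorem satisfies $f(t,0-,\xi)=0$ for $\xi<0$.

Now let $(\bar f,\bar u)$ be a subsequential limit of $(f_\eps|_{x<0},u_\eps|_{x>0})$, as in Proposition \ref{prop:bulk}. Both $\bar f$ and $f$ solve (\ref{eq:kin}), with the same initial value and with zero inflow at $x=0$. The boundary term in (\ref{eq:N}) is therefore nonpositive for this pair, and $\bar f=f$. By (\ref{eq:mass}),
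\[
\bar u(t,0+)^2/2=\av{\xi f}(t,0-)=\av{\xi F}.
\]
Hence $(f,\bar u,F)$ also solves (\ref{eq:fluid})--(\ref{eq:layer}), and $\bar u=u$ by Theorem \ref{th:limit}. Every subsequential limit is thus $(f,u)$, and the whole family converges.\qed

\end{document}
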